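\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\me}{\mathrm{e}}
\newcommand{\step}[2]{\bigskip\noindent\emph{Step #1:} #2\par\nopagebreak\smallskip}

\title{Infinitely Many Steady States in Aiyagari}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that a canonical \citet{Aiyagari1994} economy can have infinitely many steady states. Two income states suffice, for all preference and technology parameters admitted by the very low rate theorem of \citet{Walsh2026}. I also find the exact set of discount factors $\beta$, risk aversions $\gamma>1$, and depreciation rates $\delta$ that allow multiplicity. If $\beta\gamma^\gamma\le(1-\delta)^{\gamma-1}$, the steady state is unique for every capital share and income process. Otherwise some economy has infinitely many. Negative returns are necessary for multiplicity if and only if $\beta\gamma^\gamma\le1$.
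\end{abstract}

\section{Introduction}

How many steady states can the model of \citet{Aiyagari1994} have? With CRRA utility, Cobb--Douglas production, and no borrowing, the answer is one when risk aversion is at most one \citep{Light2020}. For higher risk aversion, \citet{Acikgoz2018} and \citet{WalshYoung2025} computed examples with several, and \citet{Walsh2026} proved that a particular economy with two income states has at least three. That economy has a discount factor of $0.3$ and a depreciation rate of $0.9$. Walsh leaves open whether there can be more than three, and he conjectures that multiplicity requires a negative return on saving.

In this paper, I prove that there can be infinitely many. Let $\alpha$ be the capital share. The general theorem of \citet{Walsh2026} produces one ``very low rate'' steady state, with a rental rate near $\alpha\delta$, and it applies to some income process exactly when
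\begin{equation}\label{eq:walsh}
\beta^{\frac1{\gamma-1}}>1-(1-\alpha)\delta .
\end{equation}
Theorem \ref{thm:two} shows that for \emph{every} $(\alpha,\beta,\gamma,\delta)$ satisfying \eqref{eq:walsh}, some two-state income process yields infinitely many steady states. When $(1-\alpha)\delta\le1/2$, they can be placed arbitrarily close to $\alpha\delta$. This covers Aiyagari's values $\alpha=0.36$, $\beta=0.96$, $\delta=0.08$ for all $\gamma\ge1.78$.

Some restriction on parameters is needed, and Theorem \ref{thm:sharp} gives the exact one when the capital share and the number of income states are free. If $\beta\gamma^\gamma\le(1-\delta)^{\gamma-1}$, every economy has exactly one steady state. Otherwise some economy has infinitely many. The same theorem shows that Walsh's conjecture is true when $\beta\gamma^\gamma\le1$ and false when $\beta\gamma^\gamma>1$.

The mechanism is as follows. The stationary wealth distribution consists of atoms, one for each income history since the borrowing constraint last bound. As the return rises, atoms come off the constraint, and each time this happens capital supply has a small convex kink. A hump in excess supply cannot have its top at such a kink. So if a parameter drags the top across a kink, the hump splits in two. With enough kinks, the splitting can be repeated forever.

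The closest work is \citet{Walsh2026}. I borrow his bound on consumption along the worst income path, and, like him and \citet{Acikgoz2018}, I bound optimal plans by suboptimal ones. My two-state economies are near the absorbing-unemployment model of \citet{CarrollToche2009}. Kinks that borrowing constraints create in individual policies are studied by \citet{CarrollHolmKimball2021}. My uniqueness proof follows the strategy of \citet{Light2020}, which is to order policies and then stationary distributions, but I order saving inclusive of its return. See \citet{Achdou2022} for uniqueness in continuous time, \citet{Toda2017} for multiplicity in a CARA Huggett economy, and \citet{TodaWalsh2024} for a survey.

Section \ref{sec:model} sets out the model and Section \ref{sec:tools} gives two tools. Section \ref{sec:two} treats two income states, Section \ref{sec:UB} proves uniqueness, and Section \ref{sec:mult} shows that the uniqueness condition is sharp. Section \ref{sec:conc} concludes. The proofs are collected in Appendix \ref{app}.

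\section{Model}\label{sec:model}

The setting is that of \citet{Walsh2026}. The parameters are $\alpha,\beta\in(0,1)$, $\gamma>1$, and $\delta\in(0,1]$. An \emph{income process} is an irreducible Markov chain on $0<e_1<\dots<e_S$, with $2\le S<\infty$ and $P(e_1,e_1)>0$. Its stationary mean is $L$. The gross return $R\in(1-\delta,1/\beta)$ corresponds to the rental rate $r=R-1+\delta$. Saving is proportional to the wage, so I measure everything in wage units. Writing $a_t$ for the saving chosen at date $t$, each agent maximizes $E\sum_t\beta^tc_t^{1-\gamma}/(1-\gamma)$ subject to $a_t\ge0$ and
\begin{equation}\label{eq:budget}
c_t+a_t=x_t\equiv Ra_{t-1}+e_t .
\end{equation}
Let $A(R)$ be mean saving in the stationary distribution. With Cobb--Douglas production, a \emph{steady state} is a zero of
\[
Z(R)=A(R)-D(R),\qquad D(R)=\frac{\alpha}{1-\alpha}\frac Lr .
\]

I use the following results of \citet{LiStachurski2014} and \citet{Acikgoz2018}. Optimal consumption $c(x,e)$, defined for cash on hand $x\ge e$, is continuous and nondecreasing in $x$ and solves
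\begin{equation}\label{eq:euler}
c(x,e)^{-\gamma}=\max\Big\{\beta R\,E_e\big[c\big(R(x-c(x,e))+e',e'\big)^{-\gamma}\big],\ x^{-\gamma}\Big\}.
\end{equation}
It is the limit, starting from $c=x$, of the Coleman iteration, which solves \eqref{eq:euler} for today's consumption given tomorrow's rule. The stationary distribution exists, is unique, and has a finite mean. At least one steady state exists. It follows from \eqref{eq:euler} that saving is nondecreasing in $x$, strictly so where it is positive, and from the iteration that $c\ge e_1$.

Throughout, I write
\[
b=\beta R,\qquad \sigma=b^{1/\gamma},\qquad \theta(R)=\frac{\sigma}{R}=\big(\beta R^{1-\gamma}\big)^{1/\gamma},\qquad R_{\alpha\delta}=1-(1-\alpha)\delta .
\]
The function $\theta$ is strictly decreasing, and \eqref{eq:walsh} says $\theta(R_{\alpha\delta})>1$. Since aggregate consumption $L+(R-1)A$ is positive, every steady state has $R>R_{\alpha\delta}$.

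\section{Lower Bound and the Folding Lemma}\label{sec:tools}

A \emph{plan} assigns $c>0$ and $a\in\mathbb R$ to each income history, subject to \eqref{eq:budget}. It may violate the borrowing constraint. The \emph{Euler inequality} is $c_t^{-\gamma}\ge bE_t[c_{t+1}^{-\gamma}]$.

\begin{lem}\label{lem:LB}
Let $(a,c)$ and $(\tilde a,\tilde c)$ be plans with the same initial wealth. Suppose the first has $a\ge0$ and satisfies the Euler inequality everywhere. Suppose the second has $\inf\tilde c>0$ and satisfies it with equality wherever $\tilde a>0$. Then $a\ge\tilde a$ at every history.
\end{lem}

In particular, the optimal plan is the only plan with both sets of properties. As $c\ge e_1$, these properties pass to limits. So optimal saving at each history is continuous in initial wealth and in the parameters.

The second tool turns the splitting of humps into infinitely many solutions. It is in the spirit of the theorem of \citet{Cech1931} that a continuous function with finite level sets is monotone on some interval. Call $(y,s)$ a \emph{peak} of $\Phi$ if $y$ is a local maximizer of $\Phi(\cdot,s)$.

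\begin{lem}\label{lem:fold}
Let $\Phi$ be continuous on an open subset of $\mathbb R^2$. Suppose $\Phi$ has a peak, but there is no continuous function $y(s)$ on an open interval whose graph consists of peaks. Then $\{y:\Phi(y,s)=z\}$ is infinite for some $s$ and $z$.
\end{lem}

\section{Two Income States and the Very Low Rate Steady States}\label{sec:two}

Let income be $1$ or $\varepsilon<1$. The probability of falling to $\varepsilon$ is $\lambda$, the probability of recovering is $\pi$, and the share of agents with high income is $p_H=\pi/(\lambda+\pi)$. For $\theta(R)>1$, which implies $R<1$, define
\[
\psi(R)=\frac{\theta(R)}{\theta(R)-1}-\frac1{1-R},
\]
and let $\mathcal R=\{R\ge R_{\alpha\delta}:\ \theta(R)>1,\ (\gamma-1)\psi(R)>1\}$.

\begin{thm}\label{thm:two}
For every $(\alpha,\beta,\gamma,\delta)$ satisfying \eqref{eq:walsh}, there is a two-state income process with which the economy has infinitely many steady states.

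More precisely, $\mathcal R$ is nonempty, and it contains $R_{\alpha\delta}$ if $(1-\alpha)\delta\le1/2$. For each $R_*\in\mathcal R$ and $\iota>0$, there is $(\varepsilon,\lambda,\pi)\in(0,1)^3$ for which infinitely many steady states satisfy $|R-R_*|<\iota$.
\end{thm}

Walsh's example has $(\alpha,\beta,\gamma,\delta)=(0.3,0.3,3,0.9)$, so $R_{\alpha\delta}=0.37$ and $\psi(R_{\alpha\delta})\approx2.76$. Thus $R_{\alpha\delta}\in\mathcal R$ there as well. Changing only his income process gives infinitely many very low rate steady states.

The parameters in Theorem \ref{thm:two} come from a nested-set argument, but any finite number of steady states is robust.

\begin{cor}\label{cor:open}
Suppose \eqref{eq:walsh} holds. For each $m$, there is $(\varepsilon,\lambda,\pi)$ such that every two-state economy with parameters near $(\alpha,\beta,\gamma,\delta,\varepsilon,\lambda,\pi)$ has at least $m$ steady states.
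\end{cor}

For any $\alpha$, $\delta$, and $\gamma>1$, condition \eqref{eq:walsh} holds when $\beta$ is near one. So the lower limits $\gamma\approx1.49$ and $\delta\approx0.19$ observed in the numerical search of \citet{WalshYoung2025} do not hold in general, even with two states.

\section{Upper Bound and Uniqueness}\label{sec:UB}

An agent without labor income consumes the fraction $1-\theta(R)$ of cash on hand when $\theta(R)<1$. The next result shows that no agent's consumption rises faster with the return, in proportional terms. Its first inequality is known (see \citealp{MaStachurskiToda2020}).

\begin{prop}\label{prop:UB}
Let $R_1<R_2<1/\beta$, write $\theta_i=\theta(R_i)$, and let $c_i$ be optimal consumption at $R_i$. If $\theta_1<1$, then for every income process
\[
c_1(x,e)\ge(1-\theta_1)x\qquad\text{and}\qquad c_2(x,e)\le\frac{1-\theta_2}{1-\theta_1}\,c_1(x,e).
\]
\end{prop}

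When $\theta\le1/\gamma$, this limit on the income effect is enough for $RA(R)$ to increase.

\begin{thm}\label{thm:unique}
Consider any income process.
\begin{enumerate}
\item At most one steady state has $R^{\gamma-1}\ge\beta\gamma^\gamma$. In particular, the steady state is unique if $\beta\gamma^\gamma\le R_{\alpha\delta}^{\gamma-1}$.
\item If $\theta(R_{\alpha\delta})<1$, every steady state has $r\ge\alpha\delta+\alpha\big(1/\theta(R_{\alpha\delta})-1\big)$.
\end{enumerate}
\end{thm}

By part (ii), if the inequality in \eqref{eq:walsh} is reversed, no choice of income processes can bring even one steady state arbitrarily close to $\alpha\delta$.

\section{Multiplicity}\label{sec:mult}

As soon as Theorem \ref{thm:unique} leaves room for a second steady state, there can be infinitely many.

\begin{thm}\label{thm:sharp}
Fix $\beta\in(0,1)$ and $\gamma>1$.
\begin{enumerate}
\item If $\beta\gamma^\gamma\le(1-\delta)^{\gamma-1}$, there is exactly one steady state for every $\alpha$ and every income process. If $\beta\gamma^\gamma>(1-\delta)^{\gamma-1}$, then for every sufficiently small $\alpha$ some income process yields infinitely many.
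\item If $\beta\gamma^\gamma\le1$, every economy has at most one steady state with $R\ge1$. If $\beta\gamma^\gamma>1$, then for every sufficiently small $\delta$ some economy has infinitely many steady states, and all of its steady states have $R>1$.
\end{enumerate}
\end{thm}

The income process has finitely many states and is built around a rich, persistent state in which nobody saves. Agents occasionally leave it for one of two blocks of states. The first block creates a smooth hump in $rA(R)$, and the second creates a dense set of kinks. The entry probabilities do not affect behavior, so they can serve as $s$ and $z$ in Lemma \ref{lem:fold}.

\section{Conclusion}\label{sec:conc}

Given $(\beta,\gamma,\delta)$, the largest possible number of steady states in the canonical model is either one or infinite, according to the sign of $\beta\gamma^\gamma-(1-\delta)^{\gamma-1}$. Under \eqref{eq:walsh}, infinitely many arise with two income states and a prescribed capital share. My income processes involve very rare and very severe disasters, so the results do not speak to estimated earnings processes. I have also not settled the range $1/\gamma<\theta(R_{\alpha\delta})\le1$ when $\alpha$ is prescribed. I suspect that two-state economies have a unique steady state there, but I have no proof.

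\appendix

\section{Proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:LB}}

Suppose not, and take a shortest history with $\tilde a>a$. There $\tilde c<c$ by \eqref{eq:budget}, so $\Delta\equiv\tilde c^{-\gamma}-c^{-\gamma}>0$. Since $\tilde a>0$, the two Euler conditions give $\Delta\le bE[\Delta']$, so some successor history has $\Delta'\ge\Delta/b$. At that successor $\tilde c<c$, and \eqref{eq:budget} gives $\tilde a>a$ again. Repeating the argument makes $\tilde c^{-\gamma}$ unbounded, because $b<1$. This contradicts $\inf\tilde c>0$. $\blacksquare$

\subsection{Proof of Lemma \ref{lem:fold}}

If some $\Phi(\cdot,s)$ is constant on an interval, we are done. Otherwise every local maximizer lies inside arbitrarily short compact intervals on which it is a maximizer and at whose endpoints $\Phi(\cdot,s)$ is strictly lower.

Let $I\times J$ be a bounded open rectangle in the domain that contains a peak, and take such an interval $I_0\subset I$. For nearby $s$, the maximum over $I_0$ is attained only in the interior. If the maximizer were always unique, it would be continuous in $s$, contrary to assumption. So there are two maximizers at some $s_1\in J$. Enclose them in disjoint intervals $I_1,I_2\subset I_0$ of the kind just described, and put $M_i(s)=\max_{I_i}\Phi(\cdot,s)$. There is a number $\mu$ such that, for $s$ near $s_1$, both $M_i(s)$ exceed $\mu$ while $\Phi(\cdot,s)<\mu$ at all four endpoints. By continuity, after relabeling, $M_1\ge M_2$ on some open interval $J_1\subset J$ of such $s$.

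Choose $s'\in J_1$, a maximizer $y'$ of $\Phi(\cdot,s')$ on $I_2$, and an open rectangle $I'\times J'$ around the peak $(y',s')$, with closure in $I_2\times J_1$, on which $\Phi>\mu$. For $(y,s)\in I'\times J'$ we have $\mu<\Phi(y,s)\le M_1(s)$. Hence $\Phi(\cdot,s)$ also takes the value $\Phi(y,s)$ in $I_1\subset I\setminus I'$.

Repeat the construction inside $I'\times J'$, and so on. The rectangles have a common point $(y,s)$, and each round supplies a new solution $\hat y$ of $\Phi(\hat y,s)=\Phi(y,s)$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:two}}

Steps 1--4 write excess supply as the upper envelope of smooth functions, all close to one explicit concave function. Steps 5--7 exploit the kinks of the envelope.

\step{1}{Parameters}

Since $\psi(R)\to\infty$ as $\theta(R)\downarrow1$, the set $\mathcal R$ is nonempty. Also $1/\theta=\sigma^{\gamma-1}/\beta$, so $1-1/\theta<1-\sigma^{\gamma-1}\le(\gamma-1)(1/\sigma-1)$. Therefore, whenever $\theta>1$,
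\begin{equation}\label{eq:psi}
(\gamma-1)\psi=\frac{R}{1-R}\cdot\frac{(\gamma-1)(1/\sigma-1)}{1-1/\theta}>\frac R{1-R}.
\end{equation}
Thus $R_{\alpha\delta}\in\mathcal R$ if $R_{\alpha\delta}\ge1/2$.

Fix $R_*\in\mathcal R$. Increasing it slightly, assume $R_*>R_{\alpha\delta}$ and $R_*\ne1/2$. Stars denote values at $R_*$, and from now on $\psi=\psi(R_*)$. Define $\rho\in(R_*,1)$ and $\kappa,\kappa_1,\tau>0$ by
\[
\rho=\frac{R_*}{\sigma_*},\quad \kappa=\frac{\delta R_*}{(1-R_*)r_*},\quad \kappa_1=\frac{1-\rho}{(1-R_*)\kappa},\quad 1+\tau=\frac{(1-\alpha)r_*}{\alpha(1-R_*)}.
\]
For a large integer $N$ and $\omega=(y,s,z)$, set
\begin{equation}\label{eq:param}
R=R_*\me^{y/N},\quad \varepsilon=R_*^N\me^{s},\quad \lambda=(1-b_*)(\kappa_1N\rho^N)^\gamma\me^{-\gamma z},\quad \pi=\frac{\varepsilon\lambda}{\tau}.
\end{equation}
So $(s,z)$ determines the economy and $y$ the return. We have $L=(1+\tau)p_H$, and hence
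\begin{equation}\label{eq:demand}
\frac{(1-R)D}{p_H}=\frac{(1-R)r_*}{(1-R_*)r}=1-\frac{\kappa y}N+O(N^{-2}).
\end{equation}
Let $W(\omega)=N(1-R)Z/(\kappa p_H)$. It suffices to show that, for all large $N$, some $W(\cdot,s,z)$ has infinitely many zeros with $\omega$ in a fixed bounded set.

The limit of $W$ will be
\[
W^\infty=y-G,\qquad G=\me^{z-y/\gamma}(\me^s+\me^y).
\]
With $q\equiv\psi\me^{s-y}$, its derivatives satisfy
\begin{equation}\label{eq:Winf}
W^\infty_y=1-G\Big(\frac{\psi}{\psi+q}-\frac1\gamma\Big),\qquad W^\infty_{yy}<0,\qquad W^\infty_z<0 .
\end{equation}
Using \eqref{eq:psi}, choose $q^\circ$ with
\begin{equation}\label{eq:q}
\frac{R_*}{1-R_*}<q^\circ<\min\Big\{\frac1{1-R_*},\ (\gamma-1)\psi\Big\}.
\end{equation}
If $R_*<1/2$, take $q^\circ=1+R_*^{j_0+1}/(1-R_*)$ with $j_0\ge1$ large, which is possible because $(\gamma-1)\psi>1$. The bracket in \eqref{eq:Winf} is positive at $q^\circ$, so there is a point $\omega^\circ=(y^\circ,s^\circ,z^\circ)$ with $q=q^\circ$ and $W^\infty=W^\infty_y=0$.

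Below, $\omega$ stays in a fixed neighborhood of $\omega^\circ$ and $N$ is large. Constants in $O(\cdot)$ do not depend on $N$, $\omega$, or the histories and schedules introduced later. Note that $\lambda$ and $\pi$ are exponentially small in $N$.

\step{2}{Rough bounds on the optimal plan}

Saving never leaves $[0,1/(1-R)]$. Take an agent with wealth $a_0$ in this interval, and let $c_k,a_k$ be her choices in the $k$th period of an ensuing run of low income. As in \citet{Walsh2026}, the budget constraint gives $c_N\le R^Na_0+\varepsilon/(1-R)=O(\varepsilon)$, and the Euler inequality gives $c_{k+1}\ge\sigma(1-\pi)^{1/\gamma}c_k$. Hence
\begin{equation}\label{eq:rough}
c_k=O(R^k\rho^{N-k})\qquad(1\le k\le N).
\end{equation}
If the period before the run has high income, consumption in it is at most $(b\lambda)^{-1/\gamma}c_1=O(1/N)$. Write $h$ and $\ell$ for the two income states, and $g_h,g_\ell$ for the maps from last period's saving to current saving. They are nondecreasing and Lipschitz with constant $R$, and we have shown that on $[0,1/(1-R)]$
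\begin{equation}\label{eq:g}
g_h(a)=1+R_*a+O(1/N),\qquad g_\ell(a)=R_*a+O(1/N).
\end{equation}

Suppose the run follows a high period, so $a_0\ge1/2$. By \eqref{eq:rough}, $a_k\ge R^k\big(1/2-O(\rho^{N-k})\big)$ for $k\le N$. This is positive for $k<N-K$ if $K$ is a large constant. If $a_N,\dots,a_{N+K}$ were all positive, the Euler equations and $c\ge\varepsilon$ would give $c_N^{-\gamma}\le\big(b^{K+1}+\pi/(1-b)\big)\varepsilon^{-\gamma}$, contradicting $c_N=O(\varepsilon)$ for large $K$ and $N$. Fix such a $K\ge1$, independent of $N$, and put $M=N+K$. Then saving first reaches zero at some $k\in[N-K,M]$, and $1\le c_k/\varepsilon=O(1)$ there. It stays at zero for the rest of the run, since $c\ge\varepsilon$.

\step{3}{Plans with prescribed dates for running out of wealth}

A \emph{node} is a finite word in $h,\ell$ that starts with $h$ and has no proper prefix containing $\ell^M$. It is the history of an agent who starts with nothing. All plans below have zero saving after $\ell^M$ and start afresh at the next $h$. An \emph{$h$-node} is a node ending in $h$. For an $h$-node $v$, let $\bar a_v$ be the sum of $R_*^j$ over those $j\ge0$ for which the letter $j$ places before the last one is $h$. Thus $1\le\bar a_v<1/(1-R_*)$.

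A \emph{schedule} $n$ assigns an integer $n_v\in[N-K,M]$ to each $h$-node $v$. The nodes $v\ell^k$ with $k\ge n_v$ are \emph{stopped}. An \emph{$n$-plan} has zero saving at stopped nodes, satisfies the Euler equation with equality at all other nodes, and has bounded marginal utility $m=c^{-\gamma}$. Put $\chi_v=c_{v\ell^{n_v}}/\varepsilon$ and
\begin{equation}\label{eq:chibar}
\bar\chi_v(\omega)=(1-\rho)\Big(\frac1{1-R_*}+R_*^{n_v-N}\me^{y-s}\bar a_v\Big)
=1+(1-\rho)\psi\Big(\frac{R_*^{n_v-N}\bar a_v}{q}-1\Big).
\end{equation}

To control derivatives, I allow complex $\omega$. Let $\mathcal X$ be the interior, in the sup norm, of the set of complex families $\chi$ with $1/B<|\chi_v|<B$ and $|\arg\chi_v|<1/\gamma$. Choose the constant $B$ so that $[2/B,B/2]$ contains $1$, all $\bar\chi_v(\omega^\circ)$, and the ratios $c_k/\varepsilon$ at the end of Step 2. Then choose a polydisc $\mathcal P$ around $\omega^\circ$, of radius below $1/(10\gamma)$ and independent of $N$, on which $\bar\chi(\omega)$ stays at a fixed positive distance from the complement of $\mathcal X$.

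I claim that every schedule has exactly one $n$-plan with $\chi\in\mathcal X$, that it is holomorphic on $\mathcal P$ and real for real $\omega$, and that
\begin{equation}\label{eq:chi}
\chi_v=\bar\chi_v+O(1/N).
\end{equation}
Roots are taken on the branches displayed in \eqref{eq:cl} and \eqref{eq:ch}, which are positive for real data.

Given $\chi\in\mathcal X$, set $m_{v\ell^{n_v}}=(\varepsilon\chi_v)^{-\gamma}$, and set $c=\varepsilon$ at the later stopped nodes. The Euler equations are linear in $m$, and the absolute values of their coefficients sum to $b_*+o(1)<1$. So they have a unique bounded solution. With $\mu=\sup|m_v|$ over $h$-nodes, it satisfies
\begin{gather*}
m_{v\ell^k}=\big(b(1-\pi)\big)^{n_v-k}(\varepsilon\chi_v)^{-\gamma}+O(|\pi|\mu)\qquad(1\le k\le n_v),\\
m_v=b\lambda\sum_{j\ge0}\big(b(1-\lambda)\big)^jm_{vh^j\ell}.
\end{gather*}
The leading term in the first line has modulus of exact order $\rho^{-\gamma N}$ at $k=1$, and larger modulus for $k>1$. The second line then gives $\mu=O(N^\gamma)+O(|\lambda\pi|\mu)$, so $\mu=O(N^\gamma)$. Consequently
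\begin{equation}\label{eq:cl}
c_{v\ell^k}=\varepsilon\chi_v\sigma^{k-n_v}\big(1+O(N^{-2})\big)\qquad(1\le k\le n_v).
\end{equation}
Since $\lambda b^N\varepsilon^{-\gamma}=(1-b_*)(\kappa_1N)^\gamma\me^{y-\gamma s-\gamma z}$, the second line also gives
\begin{equation}\label{eq:ch}
c_v=\frac{\me^{z+s-y/\gamma}}{\kappa_1N}\Big[(1-b_*)\sum_{j\ge0}b_*^{\,j+n_{vh^j}-N}\chi_{vh^j}^{-\gamma}+O(1/N)\Big]^{-1/\gamma}.
\end{equation}
By the definition of $\mathcal X$, the bracket is bounded and its real part is bounded away from zero. Thus all consumption is $O(1/N)$.

Define saving to be zero at stopped nodes and by \eqref{eq:budget} elsewhere. It is $O(1)$, and $a_v=\bar a_v+O(1/N)$ at $h$-nodes, because letters preceding a stopped node contribute only $O(R_*^N)$ to $\bar a_v$. The only equations left are the budget constraints at the nodes $v\ell^{n_v}$:
\[
\sum_{k=1}^{n_v}R^{n_v-k}\Big(\frac{c_{v\ell^k}}{\varepsilon}-1\Big)=\frac{R^{n_v}a_v}{\varepsilon}.
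\]
The left side is $\chi_v/(1-\rho)-1/(1-R_*)+O(1/N)$, and the right side is $R_*^{n_v-N}\me^{y-s}\bar a_v+O(1/N)$. So the system reads $\chi=\bar\chi(\omega)+\mathcal E(\chi,\omega)$, where $\mathcal E$ is holomorphic on $\mathcal X\times\mathcal P$ with sup norm $O(1/N)$. By Cauchy's estimate, $\mathcal E(\cdot,\omega)$ has Lipschitz constant $O(1/N)$ on a ball of fixed radius around $\bar\chi(\omega)$, and any solution lies in that ball. Iterating from $\bar\chi(\omega)$ therefore converges uniformly to the unique solution. This proves the claim.

\step{4}{Aggregation}

For a node $u$, let $p_HQ_u$ be the stationary probability that an agent's history ends in $\ell^Mu$. Then $Q_u$ is $\lambda(1-\pi)^{M-1}$ times the product of the transition probabilities along $u$, and $A=p_H\sum_uQ_ua_u$ by Step 2. Define $A^n$ and $W^n$ like $A$ and $W$, using the $n$-plan in place of the optimal plan.

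On $\mathcal P$ we have $|\lambda|/(1-|1-\lambda|)\le2$. So the $h$-nodes containing exactly $j$ runs of $\ell$ have $\sum|Q_v|\le3(3M|\pi|)^j$, and the nodes ending in $\ell$ have $\sum|Q_u|=O(N|\lambda|)$. It follows that $W^n$ is holomorphic, and that the nodes other than $h^k$ with $k\ge2N$ have total absolute weight $O(N|\lambda|)$. Moreover $\sum_{k\ge2N}Q_{h^k}=1+O(N|\lambda|)$.

Call $n$ \emph{regular} if $n_{h^k}=N$ for all $k\ge N$. In that case \eqref{eq:chibar}, \eqref{eq:chi}, and \eqref{eq:ch} give $c_{h^k}=\kappa G/N+O(N^{-2})$ for $k\ge N$. Hence $(1-R)a_{h^k}=1-\kappa G/N+O(N^{-2})$ for $k\ge2N$. With \eqref{eq:demand}, this yields
\begin{equation}\label{eq:Wn}
W^n=W^\infty+O(1/N)\qquad\text{for every regular }n.
\end{equation}
The slack in the Euler inequality at $v\ell^{n_v}$, multiplied by $\varepsilon^\gamma$, is
\begin{equation}\label{eq:d}
d_v\equiv\chi_v^{-\gamma}-b(1-\pi)-b\pi\varepsilon^\gamma m_{v\ell^{n_v}h}=\bar\chi_v^{-\gamma}-b_*+O(1/N).
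\end{equation}
By Cauchy's estimates, \eqref{eq:chi}, \eqref{eq:Wn}, and \eqref{eq:d} also hold for first and second derivatives on a smaller polydisc. From now on $\omega$ is real.

The $n$-plan saves $\varepsilon(\chi_v-1)/R$ at the node $v\ell^{n_v-1}$, while optimal saving is nonnegative. Applying Lemma \ref{lem:LB} at every node, we get for each schedule $n$ and $h$-node $v$
\begin{equation}\label{eq:key}
W\ge W^n+\frac{N(1-R)\varepsilon}{\kappa R}\,Q_{v\ell^{n_v-1}}\max\{0,1-\chi_v\}.
\end{equation}

Call $n$ \emph{valid} at $\omega$ if the $n$-plan is optimal. By Step 2 and the uniqueness in Step 3, the \emph{natural} schedule, which records when optimal saving first reaches zero, is valid. In general,
\begin{equation}\label{eq:valid}
n\text{ is valid}\iff\chi_v\ge1\text{ and }d_v\ge0\text{ for all }v .
\end{equation}
Necessity is clear. Conversely, if all $\chi_v\ge1$, then $c\ge\varepsilon$ everywhere by \eqref{eq:cl} and \eqref{eq:ch}. Saving is then nonnegative along low runs, by backward induction, and the Euler inequality holds at $v\ell^k$ for $k>n_v$. With $d_v\ge0$, Lemma \ref{lem:LB} gives optimality.

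A valid schedule thus has $1\le\chi_v\le1/\sigma_*+O(1/N)$. By \eqref{eq:chibar} and the identity $1+(1-\rho)\psi(1/R_*-1)=1/\sigma_*$, this means
\begin{equation}\label{eq:range}
q-O(1/N)\le R_*^{n_v-N}\bar a_v\le q/R_*+O(1/N).
\end{equation}
For $q$ near $q^\circ$, \eqref{eq:q} and \eqref{eq:range} show that every valid schedule is regular and has $n_v\le N$ for all $v$. If $R_*<1/2$, then $R_*q^\circ<1\le\bar a_v$, so it also has $n_v\ge N-1$. In either case, \eqref{eq:key} gives $W=\max_nW^n$, the maximum being over regular schedules.

\step{5}{Peaks}

Use $(q,y,z)$ as coordinates; the subscript $y$ still denotes differentiation at fixed $(s,z)$. By \eqref{eq:Winf}, the map $(y,z)\mapsto(W^\infty,W^\infty_y)$ at fixed $q$ has an invertible derivative at $\omega^\circ$. Apply the implicit function theorem and Step 4. There is a box
\[
\mathcal N=\{|q-q^\circ|\le\eta,\ |y-y^\circ|\le\eta',\ |z-z^\circ|\le\eta''\},\qquad \eta\ll\eta'\ll\eta''\ll1,
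\]
independent of $N$, on which the following hold for large $N$ and all regular $n$.
\begin{enumerate}[(a)]
\item $W^n_{yy}$ and $W^n_z$ are negative and bounded away from zero, and $W^n$ is positive at $z^\circ-\eta''$ and negative at $z^\circ+\eta''$.
\item The set $\Gamma^n=\{W^n=W^n_y=0\}$ is a smooth arc parameterized by $q\in[q^\circ-\eta,q^\circ+\eta]$, with uniformly bounded velocity. Only its ends meet the boundary of $\mathcal N$.
\item As $q$ increases, along $\Gamma^n$ or through a fall in $y$ at fixed $(s,z)$, every $\chi_v$ decreases and every $d_v$ increases, at rates bounded away from zero and infinity.
\end{enumerate}
Property (c) holds because $\bar\chi_v$ depends on $\omega$ only through $q$. From here on, $N$ is fixed and large, and $C$ denotes positive constants that may depend on it.

By (a), the zero set of $W=\max_nW^n$ is the graph $z=\Phi(y,s)$ of a continuous function, and $W$ has the sign of $\Phi-z$. Consider $\Phi$ on the open parallelogram $|q-q^\circ|<\eta$, $|y-y^\circ|<\eta'$. It is within $O(1/N)$ of $\log y+y/\gamma-\log(\me^s+\me^y)$, which at $s=s^\circ$ has a strict maximum at $y^\circ$. So $\Phi$ has a peak. I identify a peak $(y,s)$ with $\omega=(y,s,\Phi(y,s))$. If $n$ is valid there, then $W^n(\cdot,s,z)\le W(\cdot,s,z)\le0$ near $y$, with equality at $y$. Hence $\omega\in\Gamma^n$.

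Let $\hat a>0$ be the largest wealth with $g_\ell(\hat a)=0$. It is given by
\[
(R\hat a+\varepsilon)^{-\gamma}=b\big[(1-\pi)\varepsilon^{-\gamma}+\pi c(1,1)^{-\gamma}\big],
\]
so it is $O(\varepsilon)$ and continuous in $\omega$. I claim that \emph{at a peak, no node has optimal saving $\hat a$}. Such a node would be of the form $v\ell^k$, and at $v\ell^{k+1}$ saving would be zero and the Euler equation would hold with equality. Raising the natural $n_v$ by one would then give a valid schedule $n$ with $\chi_v=1$. By (c) and \eqref{eq:key}, for small $\Delta>0$,
\[
W(y-\Delta,s,z)\ge-C\Delta^2+\Delta/C>0,
\]
which is impossible at a peak.

It follows that along a continuous path of peaks each $a_u-\hat a$ keeps its sign. So \emph{the natural schedule is constant along any continuous path of peaks}.

Finally, let $a^+$ be the fixed point of $g_h$. Both saving maps send $[0,a^+]$ into itself. By \eqref{eq:g}, $g_\ell(a^+)>g_h(0)$ if $R_*>1/2$, and $g_\ell(a^+)<g_h(0)$ if $R_*<1/2$.

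\step{6}{The case $R_*>1/2$}

Here the images of $[0,a^+]$ under $g_\ell$ and $g_h$ cover $[0,a^+]$. So each point of the interval lies in the range of arbitrarily long compositions of these contractions, and optimal saving at nodes is dense in $[0,a^+]$. In particular, there are nodes $u=v\ell^k$ with $a_u\in(0,\hat a)$ arbitrarily small, and for these $\chi_v=1+Ra_u/\varepsilon$. Thus the natural schedule always has $\inf_v\chi_v=1$.

Suppose the graph of a continuous function $y(s)$ consisted of peaks. They would share a natural schedule $n$ and lie on $\Gamma^n$. But by (c), $\inf_v\chi_v=1$ holds at no more than one point of $\Gamma^n$. So there is no such function, and Lemma \ref{lem:fold} gives $(s,z)$ at which $W(\cdot,s,z)$ has infinitely many zeros.

\step{7}{The case $R_*<1/2$}

Now the wealth distribution has gaps, and I work at their edges. Let $\mathcal W$ be the smallest set of words that contains $\ell h^J\ell^{j_0}h$ and is closed under $w\mapsto w_i\equiv\ell h^iw$ for $i\ge1$. Here $J$ is large enough that $\lim_{i}\bar a_{h^iw}$ is within $\eta/4$ of $q^\circ$ for all $w\in\mathcal W$. Let $a^w=\lim_ia_{h^iw}$ be the saving of an agent who starts with $a^+$ and experiences $w$. Her saving stays positive along $w$ by \eqref{eq:g}, since no low run in $w$ is longer than $j_0$.

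Pad an $h$-node $v$ on the left with $\ell$'s, and compare it with $\cdots hhhw$, reading from the right. Say that $v$ is \emph{above} $w$ if it has $h$ at the first disagreement, and \emph{below} $w$ otherwise. Since $g_\ell(a^+)<g_h(0)$, nodes below $w$ have $a_v\le a^w$. For nodes above $w$, the disagreement occurs at one of the finitely many $\ell$'s in $w$. As saving is strictly increasing where positive, these nodes have $\inf_va_v>a^w$.

Define a regular schedule $n^w$ by $n^w_v=N$ above $w$ and $n^w_v=N-1$ below it, and define the continuous function
\[
T_w(\omega)=g_\ell^{N-2}(a^w)-\hat a ,
\]
where the exponent denotes iteration. If $T_w(\omega)=0$, the last paragraph shows that $n^w$ is the natural schedule at $\omega$. In that case, moreover,
\begin{equation}\label{eq:edge}
\inf_v\chi_v>1\qquad\text{and}\qquad\inf_vd_v=0 .
\end{equation}
The first statement follows from $\inf_v a_v>a^w$ for nodes above $w$, and from \eqref{eq:chibar}, \eqref{eq:chi}, and $R_*q<1$ for nodes below $w$. For the second, the nodes $h^iw$ are below $w$, and $g_\ell^{N-2}(a_{h^iw})\to\hat a$, so $d_{h^iw}\to0$.

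Applying \eqref{eq:range} to $h^iw$ for large $i$ shows that $T_w\ge0$ when $q=q^\circ-\eta/2$ and $T_w\le0$ when $q=q^\circ+\eta/2$. So $T_w$ vanishes at a point $\omega_w\in\Gamma^{n^w}$ in the interior of $\mathcal N$. By (c) and \eqref{eq:edge}, this is its only zero on $\Gamma^{n^w}$.

Next, $\omega_{w_i}\to\omega_w$ as $i\to\infty$. Indeed, for each $v$ we have $n^{w_i}_v=n^w_v$ for large $i$. At fixed $\omega$, any node-by-node subsequential limit of the $n^{w_i}$-plans is therefore an $n^w$-plan satisfying \eqref{eq:chi}, and there is only one. Dominated convergence gives $W^{n^{w_i}}\to W^{n^w}$ pointwise, and hence in $C^1(\mathcal N)$, since second derivatives are uniformly bounded. Also $|T_{w_i}-T_w|\le R^ia^+$. So every limit point of $\omega_{w_i}$ is a zero of $T_w$ on $\Gamma^{n^w}$, and equals $\omega_w$.

Now fix $w$, let $i$ be large, and write $n=n^{w_i}$ and $\omega_{w_i}=(y,s,z)$. I claim that $W(\cdot,s,z)$ takes both strict signs on $[y-(2/3)^i,y)$. For very small $\Delta>0$, the schedule $n$ remains valid at $(y-\Delta,s,z)$, by \eqref{eq:valid}, \eqref{eq:edge}, and (c). There $W=W^n<0$ by (a). For the other sign, take $v=h^{i+1}w$, which is above $w_i$. At $\omega_{w_i}$ we have $a_v-a^{w_i}\le R^ia^+$ and $g_\ell^{N-1}(a^{w_i})=0$. Since $R<1/2$, this gives $\chi_v-1\le C2^{-i}$. Since $\lambda<1/10$, we also have $Q_{v\ell^{N-1}}\ge(9/10)^i/C$, where $C$ may depend on $w$ but not on $i$. With $\Delta=(2/3)^i$, \eqref{eq:key} and (c) give
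\[
W(y-\Delta,s,z)\ge-C\Big(\frac49\Big)^i+\frac1C\Big(\frac9{10}\Big)^i\Big[\frac1C\Big(\frac23\Big)^i-\frac{C}{2^{i}}\Big],
\]
which is positive for large $i$. This proves the claim.

Strict signs survive small changes in $(s,z)$. So let $I\times V$ be an open box around some $\omega_w$, with $I$ an interval of $y$'s and $V$ a rectangle of $(s,z)$'s. For large $i$ there is an open box $I'\times V'$ around $\omega_{w_i}$, with closure in $I\times V$, such that $W(\cdot,s,z)$ has a zero in $I\setminus I'$ for every $(s,z)\in V'$. Repeat this inside $I'\times V'$, and so on. At a common point of the rectangles $V,V',\dots$, the function $W(\cdot,s,z)$ has infinitely many zeros. $\blacksquare$

\subsection{Proof of Corollary \ref{cor:open}}

Take the $(s,z)$ just constructed. The function $W(\cdot,s,z)$ vanishes on no interval. Such an interval would be a path of peaks, on which $W=W^n$ for a single $n$, contradicting $W^n_{yy}<0$. Take $2m+1$ zeros, and between each adjacent pair a point where $W\neq0$. At $m$ of these points $W$ has the same sign. As $W$ is strictly decreasing in $z$, a small change in $z$ preserves this sign and gives $W$ the opposite sign at the chosen zeros. So $Z$ has at least $m$ strict sign changes.

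These persist when the parameters are perturbed, because $A(R)$ is continuous in them for $R<1$. Indeed, the mean saving of agents who started with nothing $T$ periods ago is continuous by Lemma \ref{lem:LB}, and it is within $R^T/(1-R)$ of $A(R)$. $\blacksquare$

\subsection{Proof of Proposition \ref{prop:UB}}

\step{1}{Two properties of consumption}

Suppose $\theta<1$. The rule $c=x$ satisfies $c\ge(1-\theta)x$ and $c(tx,e)\le tc(x,e)$ for $t\ge1$. Let $c$ be a nondecreasing rule with these properties, and let $\tilde c$ be its Coleman update. If $\tilde c<x$, then $\tilde c^{-\gamma}\le b\big((1-\theta)R(x-\tilde c)\big)^{-\gamma}$, which rearranges to $\tilde c\ge(1-\theta)x$.

Next suppose $\tilde c(tx,e)>t\tilde c(x,e)$. Then saving at $x$ is positive, and saving at $tx$ is less than $t$ times as large. So next period's consumption is at most $t$ times as large in every state, and \eqref{eq:euler} gives $\tilde c(tx,e)\le t\tilde c(x,e)$, a contradiction. Thus $\tilde c$ has both properties, and so does optimal consumption.

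\step{2}{Comparing returns}

By Step 1, $K=\sup c_2/c_1$ is finite, and we may assume $K>1$. Take a state where $k=c_2/c_1>1$, and let $a_i=x-c_i$. Then $a_1>0$, and $c_1/x\ge1-\theta_1$ implies $a_2/a_1\le\big(1-k(1-\theta_1)\big)/\theta_1$. With $t=\max\{1,R_2a_2/(R_1a_1)\}$, Step 1 gives
\[
c_2(R_2a_2+e',e')\le Kt\,c_1(R_1a_1+e',e').
\]
The Euler inequality at $R_2$ and the Euler equation at $R_1$ now yield
\[
\frac kK\le\frac{\sigma_1}{\sigma_2}\,t\le\max\Big\{\frac{\sigma_1}{\sigma_2},\ \frac{1-k(1-\theta_1)}{\theta_2}\Big\}.
\]
Let $k\to K$. Since $\sigma_1<\sigma_2$, we obtain $1-K(1-\theta_1)\ge\theta_2$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:unique}}

(i) The condition $R^{\gamma-1}\ge\beta\gamma^\gamma$ says $\theta\le1/\gamma$. In this range the elasticity of $1-\theta$ with respect to $R$, namely $(1-1/\gamma)\theta/(1-\theta)$, is at most $1/\gamma$. So for $R_1<R_2$ in the range, Proposition \ref{prop:UB} gives $c_2\le(\sigma_2/\sigma_1)c_1$.

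Let $s_i=R_i(x-c_i)$. Suppose that $s_1>0$ and $s_2\le s_1$ at some state. Then $c_2>c_1$ there, whereas
\[
c_2^{-\gamma}\ge\beta R_2E_e\big[c_2(s_2+e',e')^{-\gamma}\big]\ge\beta R_1E_e\big[c_1(s_1+e',e')^{-\gamma}\big]=c_1^{-\gamma}.
\]
Hence $s_2\ge s_1$ everywhere, strictly where $s_1>0$.

Fix a two-sided stationary income path, and start an agent with nothing at date $-T$. Her saving at each date is nondecreasing in $T$ and is bounded by that of an agent drawn from the stationary distribution. The limit is a stationary solution of the law of motion, so its mean is $A(R)$. Do this at both returns. Since $x_{t+1}=s_i(x_t,e_t)+e_{t+1}$ and $s_i$ is nondecreasing in $x$, cash on hand is always at least as high at $R_2$. Therefore $R_2A(R_2)>R_1A(R_1)$ whenever $A(R_1)>0$. As $r/R$ is nondecreasing, the steady state condition $rA=\alpha L/(1-\alpha)$ cannot hold at both returns. The second statement follows because all steady states exceed $R_{\alpha\delta}$.

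(ii) At a steady state $\theta(R)<\theta(R_{\alpha\delta})<1$, so Proposition \ref{prop:UB} gives $A\le\theta(R_{\alpha\delta})(RA+L)$. Substituting $L=(1-\alpha)rA/\alpha$ yields $1-\delta+r/\alpha\ge1/\theta(R_{\alpha\delta})$. $\blacksquare$

\subsection{Proof of Theorem \ref{thm:sharp}}

The uniqueness statements follow from Theorem \ref{thm:unique}. If $\delta=1$, then \eqref{eq:walsh} holds for small $\alpha$ and Theorem \ref{thm:two} applies. So let $\delta<1$ and $\beta\gamma^\gamma>(1-\delta)^{\gamma-1}$. Choose $\bar R\in(1-\delta,1/\beta)$ with $\theta(\bar R)>1/\gamma$. For part (ii), choose $\bar R>1$, independently of $\delta$.

I construct an income process and, for each $R\in[1-\delta,\bar R]$, a plan whose optimality is confirmed in Step 4. One state, the \emph{hub}, has income $1/\xi$ for a small $\xi>0$. In the plan, agents at the hub save nothing.

\step{1}{A block that creates a hump}

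Let $f(R)=\sigma\sum_{j=0}^n\theta^j$. Then $Rf'=(\sigma/\gamma)\sum_j\theta^j\big(1-(\gamma-1)j\big)$. The mean of $j$ under the weights $\theta^j$ increases in $\theta$. As $n\to\infty$, it tends to $\theta/(1-\theta)$, or to infinity if $\theta\ge1$, and this limit exceeds $1/(\gamma-1)$ when $\theta>1/\gamma$. So we can fix $n$ such that $f$ is strictly decreasing on $(0,\bar R]$.

The first block is entered at a state with income $1$. With probability $1-\xi^\gamma$, the agent then returns to the hub. Otherwise she first receives the deterministic sequence of incomes $\xi f(\bar R),\ \xi^2,\ \xi^2/2,\dots,\xi^2/n$. Write her saving at entry as $\xi u/R$. Along the sequence, let her consume $\sigma^jc_0$ for $j=0,\dots,n$, where
\[
c_0=\frac{\xi\sigma}{f(R)}\Big(u+f(\bar R)+\xi\sum_{j=1}^n\frac{R^{-j}}j\Big).
\]
This exhausts her wealth in the last period. For small $\xi$, consumption exceeds income for $j\ge1$, so earlier saving is positive. Let $u\ge0$ solve the Euler condition at entry,
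\[
(1-\xi u/R)^{-\gamma}\ge b\,\xi^\gamma c_0^{-\gamma}+b(1-\xi^\gamma)(1/\xi+\xi u)^{-\gamma},\quad\text{with equality if }u>0 .
\]
The left side increases in $u$ and the right side decreases. So $u$ is unique, is analytic in $R$ where positive, and converges uniformly to $f(R)-f(\bar R)$ as $\xi\to0$.

Let $F_1(R)$ be $r$ times expected total saving during a visit to this block. Then
\[
F_1(R)/\xi\longrightarrow(r/R)\big(f(R)-f(\bar R)\big)\qquad\text{uniformly on }[1-\delta,\bar R].
\]
The limit is positive in the interior and zero at both ends. For small $\xi$, all maximizers of $F_1$ therefore lie inside a compact subinterval on which $F_1$ is analytic and nonconstant. Fix such a $\xi$, also with $(1+\xi)^{-\gamma}>\beta\bar R$ and $\xi u\le1$, and fix a maximizer $R^\circ$. It is a strict local maximizer.

In part (ii), the limit is $O(\delta)$ on $[1-\delta,1]$, while its maximum is bounded away from zero. So for small $\delta$, and then small $\xi$,
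\begin{equation}\label{eq:pos}
F_1(R^\circ)>\max_{[1-\delta,1]}F_1 .
\end{equation}

\step{2}{A second block}

Choose $\eta\in(0,1/4)$ with $(1+2\eta)^{-\gamma}>\beta\bar R(1-\eta)^{-\gamma}$, and put $k=1/(\beta R^\circ)-1$. Let $1-\eta=y_1<\dots<y_J=1+\eta$ be equally spaced, with $J$ even. On entering the second block, the agent draws her income uniformly from this grid. In each later period, with probability $k\zeta^\gamma$, she receives the small income $\zeta$, saves nothing, and moves on to the hub. Otherwise she draws again.

At a grid state with cash $x$, write her saving as $\zeta u/R$, and her saving after next drawing $y_i$ as $\zeta u_i/R$. The Euler equation is
\begin{equation}\label{eq:block2}
(x-\zeta u/R)^{-\gamma}=b\Big[k(1+u)^{-\gamma}+\frac{1-k\zeta^\gamma}J\sum_i\big(y_i+\zeta u-\zeta u_i/R\big)^{-\gamma}\Big].
\end{equation}
The left side increases in $u$ and the right side decreases. Call the root $\Psi(x,(u_i),R)$. At $\zeta=0$ it is
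\[
\Psi_0(x,R)=\Big(\frac{k}{x^{-\gamma}/b-\mu}\Big)^{1/\gamma}-1,\qquad\mu=\frac1J\sum_iy_i^{-\gamma}.
\]
Let $x\in[1-2\eta,1+2\eta]$ and $u_i\in[0,\bar u]$, where $\bar u$ exceeds $1+\sup\Psi_0$ for all $J$. The implicit function theorem gives a constant $C$, independent of $J$ and of small $\zeta$, such that $\Psi$ is smooth and
\[
|\Psi-\Psi_0|\le C\zeta,\qquad \Psi_x,\Psi_R\in[1/C,C],\qquad \Psi_{u_i}\ge0,\qquad \sum_i\Psi_{u_i}\le C\zeta .
\]
For a history $v$ of grid draws, cash is $x_v=y_v+\zeta u_{v^-}$, where $y_v$ is the last draw, $v^-$ is the preceding history, and $u_{v^-}=0$ at entry. The Euler conditions are
\begin{equation}\label{eq:fp}
u_v=\max\{0,\Psi_v\},\qquad\Psi_v\equiv\Psi\big(x_v,(u_{vi})_i,R\big).
\end{equation}
For small $\zeta$, the right side is a monotone contraction with modulus $1/2$ on families with values in $[0,\bar u]$. Let $u_v(R)$ be its fixed point.

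There are constants $C_1,C_2$ such that every $u_v$ is nondecreasing, is Lipschitz with constant $C_1$, and satisfies
\begin{equation}\label{eq:semi}
u_v(R+\Delta)+u_v(R-\Delta)-2u_v(R)\ge-C_2\Delta^2 .
\end{equation}
To see this, iterate \eqref{eq:fp} from zero. If a family has these properties, then each $\Psi_v$ increases at a rate between $1/C$ and $C+C_1/2$. By Taylor's formula, its second difference is at least $-\big(C_2/2+C_3(1+C_1)^2\big)\Delta^2$, where $C_3$ depends only on the second derivatives of $\Psi$. Taking the maximum with zero preserves monotonicity, the Lipschitz bound, and the bound on second differences. So $C_1=2C$ and $C_2=2C_3(1+C_1)^2$ will do.

\step{3}{The second block has dense kinks}

The root of $\Psi_0(\cdot,R^\circ)$ satisfies $x^{-\gamma}=1-\beta R^\circ+\beta R^\circ\mu$, so it lies inside $(1-\eta,1+\eta)$ with a margin independent of $J$. Hence there are an open interval $I\subset(1-\delta,\bar R)$ around $R^\circ$ and $\nu>0$ such that, for $R\in I$, all $J$, and small $\zeta$, we have $\Psi<0$ at $x=1-\eta$ and $\Psi\ge\nu$ for $x\ge1+\eta$. Fix such a $\zeta<\xi^2/n$, and then fix $J$ so that the grid spacing is at most $\zeta\nu$.

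Fix $R\in I$. Let $U(x)$ be the first-period value of $u$ in the solution of \eqref{eq:fp} when first-period cash is $x$. By the contraction property, $U$ is Lipschitz with constant $2C$, and $u_v=U(x_v)$. Thus $\Psi_v=\tilde\Psi(x_v)$ for the continuous function
\[
\tilde\Psi(x)=\Psi\big(x,\big(U(y_i+\zeta U(x))\big)_i,R\big),
\]
which has a zero in $(1-\eta,1+\eta)$. Cash evolves by the contractions $x\mapsto y_i+\zeta U(x)$. Let $x^+$ be the fixed point of the last of them. Since $U(1-\eta)=0$ and $U(x^+)\ge\nu$, the images of $[1-\eta,x^+]$ under these maps cover that interval. So the closure of $\{x_v\}$ contains it, and $\inf_v|\Psi_v(R)|=0$.

Each $\Psi_v$ increases in $R$ at rate at least $1/C$. The returns at which some $\Psi_v$ vanishes are therefore dense in $I$. At such a return, the second difference of that $u_v$ is at least $\Delta/C$.

Let $F_2(R)$ be $r$ times expected total saving during a visit to the second block. Then $F_2=\zeta(r/R)\sum_vQ_vu_v$, where $Q_v>0$ is the probability that the visit includes $v$, and $\sum_vQ_v<\infty$. The sum is positive on $I$, and $r/R$ has a positive derivative because $\delta<1$. By \eqref{eq:semi}, $F_2$ has one-sided derivatives on $I$, and
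\begin{equation}\label{eq:kinks}
0<F_2'(R-)\le F_2'(R+),\quad\text{with }F_2'(R-)<F_2'(R+)\text{ on a dense set.}
\end{equation}

\step{4}{Assembling the economy}

Let $\Phi(R,s)=F_1(R)+sF_2(R)$ on $I\times(0,s_0)$, with $I$ short enough that $F_1$ is smooth there and $s_0\le1$. Since $R^\circ$ is a strict local maximizer of $F_1$, the function $\Phi$ has a peak. By \eqref{eq:kinks}, at any peak $F_2$ is differentiable and $s=-F_1'(R)/F_2'(R)$. A continuous curve of peaks $R(s)$ would avoid a dense set, so it would be constant, and then $s$ would be constant too. Hence Lemma \ref{lem:fold} applies, and $\Phi(\cdot,s)=z$ has infinitely many solutions for some $s$ and $z>0$.

From the hub, let the agent enter the first block with probability $p$ and the second with probability $sp$. With probability $p$, let her enter one further state with income $\zeta/2$. There she saves nothing, and she stays or returns to the hub with equal probabilities. With the remaining probability she stays at the hub. The chain is irreducible, its incomes are distinct, and its lowest state is persistent, as Section \ref{sec:model} requires.

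The Euler inequality holds at the lowest state and at the last state of each block, since consumption there is no higher than in any succeeding state. At the hub, consumption lies in $[1/\xi,1/\xi+1]$, so it suffices that $\xi^\gamma(1+\xi)^{-\gamma}\ge\beta\bar R\big(\xi^\gamma+O(p)\big)$. This holds for small $p$. By Lemma \ref{lem:LB}, the plan is then optimal for all $R\in[1-\delta,\bar R]$.

The agent's state regenerates at the hub, so $A/L$ is the ratio of expected total saving to expected total income over a cycle. That is,
\[
\frac{rA(R)}L=\frac{p\,\big(F_1(R)+sF_2(R)\big)}{1/\xi+pY},
\]
where $Y>0$ depends on neither $R$ nor $p$. The steady states in $(1-\delta,\bar R]$ are thus the solutions of
\[
F_1(R)+sF_2(R)=\frac\alpha{1-\alpha}\Big(\frac1{\xi p}+Y\Big).
\]
For every sufficiently small $\alpha$, the right side equals $z$ at some $p>0$, and this $p$ tends to zero with $\alpha$. The resulting economy has infinitely many steady states, which proves (i).

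For (ii), use \eqref{eq:pos} to take $I$ and $s_0$ so small that $F_1+s_0F_2<\inf_IF_1$ on $[1-\delta,1]$. Since $z\ge\inf_IF_1$, no steady state has $R\le1$. $\blacksquare$

\end{document}
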